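\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\de}{\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Exc}{\operatorname{Exc}}

\begin{document}

\title[Pluricanonical forms in non-K\"ahler degenerations]{Obstructions to extending pluricanonical forms in non-K\"ahler degenerations}
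\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the canonical volume of the general fibre of a semistable degeneration of compact complex manifolds, assuming that the components of the central fibre are projective and that the canonical bundle is nef on the double locus. Neither the total space nor the central fibre is assumed to be K\"ahler.

For these degenerations we obtain, in every dimension, Koll\'ar's conjecture that one component of general type forces all smooth fibres to be of general type.
\end{abstract}

\maketitle

\section*{Introduction}

On a compact K\"ahler manifold, Hodge theory annihilates many obstructions to deforming submanifolds and sections of bundles. Manetti \cite{Man} explains this through the Lie description of the Hilbert and Brill--Noether functors, and he asks how far the K\"ahler hypothesis is needed in his semiregularity theorem. We study the same issue for pluricanonical forms.

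These forms extend in smooth projective families \cite{Siu}, in smooth families of Moishezon manifolds \cite{RT} and, by recent work, in smooth K\"ahler families \cite{LPWZ}, \cite{HL}. They also extend from the components of a singular fibre of a projective family \cite{Tak}. Koll\'ar \cite{Kol1} proved that small deformations of a projective variety of general type with canonical singularities are of general type, with no assumption on the total space. In the introduction of \cite{Kol2} he conjectures that a degeneration whose central fibre has one component of general type has all nearby fibres of general type. The analogue for lower Kodaira dimension is false \cite{Nis}.

When the central fibre is reducible, ample classes on its components need not agree on the intersections. Two projective manifolds glued along a K3 surface may indeed smooth to a non-K\"ahler manifold \cite{HS}. Our main result (Theorem \ref{thm.main2}) covers gluings of this kind and implies the following.

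\begin{theorem}\label{thm.main}
Let $\sX\to\Delta$ be a semistable degeneration of compact complex manifolds with central fibre $X_0=\sum E_i$. Assume that every $E_i$ is projective and that $K_\sX$ is nef on $\Sing X_0$. Then
\[ \vol(K_{X_t})\ge\sum_i\vol(K_{E_i})\qquad\text{for every }t\ne0. \]
In particular, if some $E_i$ is of general type, then so is every $X_t$, $t\neq 0$.
\end{theorem}

The dual complex of $X_0$ is arbitrary and the components need not be minimal. The nefness assumption is automatic when $\Sing X_0$ contains no rational curves (Corollary \ref{cor.norat}). It can be dropped when the component of general type is minimal and the other components are pairwise disjoint (Corollary \ref{cor.star}).

The proof bounds the number of obstructions. We run a minimal model program on each component separately and show that it never touches the double locus, so that no common polarization is needed. After finitely many steps the obstruction space $H^1$ is as small as we wish compared with $k^n$, where $k$ is the degree of the forms and $n$ the dimension of the fibres.

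Several ingredients are borrowed. The idea of modifying a degeneration one algebraic component at a time goes back to Kulikov and Persson--Pinkham \cite{PP}. The extension of a single step to the total space is due to Koll\'ar \cite{Kol1}. The length estimate in Lemma \ref{lem.ray} is an argument of Mori \cite{Mori}, and the final count is the one behind the algebraic Morse inequalities \cite[\S2.2]{Laz}.

We do not prove Koll\'ar's conjecture in general. In particular we do not settle the case of a smooth, non-projective central fibre. Section \ref{sec.third} shows where a local approach to that case fails: the first obstruction vanishes for a local reason, but a higher one need not.

\subsection*{General notation}
We work over $\C$, and $\Delta$ is a disc with coordinate $t$. For the minimal model program we follow \cite{KM2}.
\begin{itemize}
\item A \emph{semistable degeneration} is a proper holomorphic map $\pi\colon\sX\to\Delta$ with connected fibres from a manifold of dimension $n+1$, which is a submersion over $t\ne0$ and whose central fibre $X_0=\sum E_i$ is a reduced simple normal crossing divisor.
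\item We put $D_{ij}=E_i\cap E_j$ and $D_i=\sum_{j\ne i}D_{ij}$. Thus $K_\sX|_{E_i}=K_{E_i}+D_i$.
\item A divisor is \emph{nef on} a compact subspace if it has nonnegative degree on every curve in that subspace.
\item In dimension $n$ we put $\vol(L)=\limsup n!\,h^0(kL)/k^n$. This is a limit when $k$ runs through the multiples of a sufficiently divisible integer. A compact manifold $X$ is of general type when $\vol(K_X)>0$.
\end{itemize}

\section{Background}

For a semistable degeneration $\pi\colon\sX\to\Delta$ we define
\[ r_k(\sX)=\rank\pi_*\Oh(kK_\sX),\qquad v(\sX)=\limsup_k\frac{n!\,r_k(\sX)}{k^n}. \]
These numbers do not change when $\Delta$ is shrunk. By semicontinuity,
\begin{equation}\label{eq.generic}
\vol(K_{X_t})\ge v(\sX)\quad\text{for every }t\ne0,
\end{equation}
with equality outside a countable set.

\begin{lemma}\label{lem.count}
Let $\pi\colon\sX\to\Delta$ be proper and flat, with $X_0=\bigcup E_i$ reduced of pure dimension $n$. For every line bundle $\sL$ on $\sX$,
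\[ \sum_i\bigl(h^0(E_i,\sL^k)-h^1(E_i,\sL^k)\bigr)-O(k^{n-1})\le\rank\pi_*\sL^k\le\sum_ih^0(E_i,\sL^k). \]
\end{lemma}

\begin{proof}
Let $H^j$ be the stalk of $R^j\pi_*\sL^k$ at $0$. It is a finite $\C\{t\}$-module and $H^0$ is free. We have an exact sequence
\[ 0\to H^0/tH^0\to H^0(X_0,\sL^k)\to\ker(t\colon H^1\to H^1)\to0. \]
The last term has dimension at most $\dim H^1/tH^1\le h^1(X_0,\sL^k)$. Hence the rank lies between $h^0(X_0,\sL^k)-h^1(X_0,\sL^k)$ and $h^0(X_0,\sL^k)$.

The cokernel $\mathcal Q$ of the injection $\Oh_{X_0}\to\bigoplus\Oh_{E_i}$ is supported in dimension at most $n-1$, so $h^0(\mathcal Q\otimes\sL^k)=O(k^{n-1})$. The associated long exact sequence gives both inequalities.
\end{proof}

The next proposition is \cite[Theorem 2]{Kol1} over a disc, localized near the exceptional locus. We recall the proof to make clear that it does not use the projectivity of $X_0$.

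\begin{proposition}\label{prop.extend}
Let $\sX\to\Delta$ be proper and flat, with $\sX$ normal, $K_\sX$ $\Q$-Cartier and $X_0$ reduced. Let $M$ be a component of $X_0$ which is projective, $\Q$-factorial and terminal. Let $M\dashrightarrow M^+$ be a $K_M$-negative divisorial contraction or flip whose exceptional locus is disjoint from the other components.

After shrinking $\Delta$, this map extends to a bimeromorphic map $\sX\dashrightarrow\sX^+$ which is an isomorphism outside a small neighbourhood of the exceptional locus. The space $\sX^+$ is normal, proper and flat over $\Delta$, and $K_{\sX^+}$ is $\Q$-Cartier. Its central fibre is $X_0$ with $M$ replaced by $M^+$. Moreover $r_k(\sX^+)=r_k(\sX)$ for all sufficiently divisible $k$.
\end{proposition}

\begin{proof}
Let $f\colon M\to Z$ be the extremal contraction. Extend it by the identity to $f_0\colon X_0\to Z_0$. Since $f_{0*}\Oh=\Oh$ and $R^1f_{0*}\Oh=0$, it extends by \cite[11.4]{KM1} to a contraction $h\colon\sX\to\sZ$ onto a flat deformation of $Z_0$. After shrinking $\Delta$, the map $h$ is an isomorphism outside any prescribed neighbourhood of $\Exc(f)$, and $-K_\sX$ is $h$-ample.

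We now work over a neighbourhood of the compact set $f(\Exc(f))$, where $M$ is the whole central fibre. Choose $r$ such that $rK_\sX$ is Cartier, and put $\sR=\bigoplus_mh_*\Oh(mrK_\sX)$. Let $\sY\to\sX$ be a projective resolution on which the transform $Y_0$ of $M$ is smooth, and let $\rho\colon\sY\to\sZ$ be the induced map. Nakayama's extension theorem (\cite[VI.3.8]{Nak}, in the form \cite[Theorem 9]{Kol1}) says that
\[ \rho_*\Oh(k(K_\sY+Y_0))\to\rho_*\Oh(kK_{Y_0}) \]
is surjective for all $k\ge1$. As $M$ is terminal and $\Oh(X_0)$ is trivial, we get
\[ \sR/t\sR=\bigoplus_mf_*\Oh(mrK_M). \]
This algebra is finitely generated, so $\sR$ is finitely generated near $f(\Exc(f))$ by \cite[Lemma 11]{Kol1}.

Define $\sX^+$ to be $\operatorname{Proj}\sR$ over this neighbourhood and $\sZ$ elsewhere. It is flat and has the required central fibre. Since $M^+$ is terminal, $\sX^+$ is normal and $K_{\sX^+}$ is $\Q$-Cartier \cite[Lemma 10]{Kol1}. The map $\sX^+\to\sZ$ contracts no divisor, because $M^+\to Z$ contracts none. Hence the direct image of $\Oh(mrK_{\sX^+})$ is $\sR_m$ for sufficiently divisible $m$. This proves the last assertion.
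\end{proof}

\section{Minimal models away from the boundary}

\begin{definition}
An \emph{admissible pair} $(M,B)$ consists of a projective $\Q$-factorial terminal variety $M$ of dimension $n$ and an effective integral divisor $B$ with support $D$, such that:
\begin{enumerate}
\item $M$ is smooth along $D$ and $D$ has simple normal crossings;
\item the divisor $\Lambda=K_M+B$ is nef on $D$.
\end{enumerate}
An \emph{interior step} is a divisorial contraction or flip which is negative for both $K_M$ and $\Lambda$, and whose exceptional locus is disjoint from $D$.
\end{definition}

The coefficients of $B$ may exceed $1$, so the pair need not be log canonical. An interior step preserves admissibility, a neighbourhood of $D$, and the volume of $\Lambda$.

\begin{lemma}\label{lem.ray}
Let $(M,B)$ be admissible and let $f\colon M\to Z$ be the contraction of an extremal ray $R$ with $\Lambda\cdot R<0$. Then $K_M\cdot R<0$, and:
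\begin{enumerate}
\item if $f$ is birational, then $\Exc(f)\cap D=\emptyset$;
\item if $f$ is not birational and $D\ne\emptyset$, then $f$ is a $\PP^1$-bundle over a manifold, and $B=D$ is a section.
\end{enumerate}
\end{lemma}

\begin{proof}
No curve in $D$ is contracted, because $\Lambda$ is nef on $D$. Thus $B\cdot R\ge0$ and $K_M\cdot R<0$.

Suppose that a contracted curve $C$ meets $D$. Then the Cartier divisor $D$ is $f$-ample and finite over $Z$. Hence all fibres have dimension at most $1$, and $R^1f_*$ is right exact on coherent sheaves.

Assume that $f$ is birational. We have $R^1f_*\Oh_M=0$ by Kawamata--Viehweg vanishing. We also have $R^1f_*\omega_M=0$ by Grauert--Riemenschneider vanishing, since $M$ has rational singularities. The first equality gives $H^1(\Oh_C)=0$, so $C\simeq\PP^1$. The curve $C$ meets the smooth locus, so $\omega_M\otimes\Oh_C$ modulo torsion is a line bundle $\Oh_C(d)$. The second equality gives $d\ge-1$. If $mK_M$ is Cartier, the natural map $\Oh_C(md)\to\Oh_C(mK_M)$ is nonzero. Therefore $K_M\cdot C\ge-1$. Since $B\cdot C\ge1$, this contradicts $\Lambda\cdot C<0$ and proves (1).

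In case (2) every point of $D$ lies on a contracted curve. So the fibres have dimension $1$, and every component of $D$ dominates $Z$. A general fibre $C$ has $K_M\cdot C=-2$, which forces $B\cdot C=1$. Thus $B=D$ is irreducible, and the finite birational map $D\to Z$ is an isomorphism.

In particular $Z$ is smooth. As $M$ is Cohen--Macaulay, $f$ is flat with Cohen--Macaulay fibres. Each fibre has degree $1$ for the ample Cartier divisor $D$, so it is integral. Its arithmetic genus is $0$, so it is $\PP^1$.
\end{proof}

\begin{proposition}\label{prop.mmp}
Let $(M,B)$ be an admissible pair.
\begin{enumerate}
\item If $\Lambda$ is not pseudoeffective, a finite sequence of interior steps leads to a pair $(M',B)$ with a $\Lambda'$-negative extremal contraction of fibre type.
\item If $\Lambda$ is pseudoeffective and $\delta>0$, a finite sequence of interior steps leads to a pair $(M',B)$ such that
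\[ h^1(M',k\Lambda')\le\delta\,k^n/n! \]
for all sufficiently large and divisible $k$.
\end{enumerate}
Here $\Lambda'=K_{M'}+B$.
\end{proposition}

\begin{proof}
We approximate the program for $\Lambda$ by finitely many klt programs. For $\Q$-Cartier divisors $F,G$ on birational models of $M$, write $F\preceq G$ if the pull-back of $G$ minus the pull-back of $F$ is pseudoeffective on a common resolution.

Fix an ample divisor $A$ on $M$ such that $\Lambda+A$ is ample, and a rational number $0<\epsilon<1/2$. Choose an integer $c\ge2$ such that $B+(c-1)\epsilon A$ is ample. Put $\theta=c/(c+1)$ and let $N$ be the least integer with $\theta^N\le\epsilon$.

Starting from $M_0=M$ and $A_0=A$, we try to construct models $M_j$, $j\le N$, obtained by interior steps, together with $\Q$-divisors $A_j$. Writing $\Lambda_j=K_{M_j}+B$, we require:
\begin{itemize}
\item[(a)] $P_j=\Lambda_j+A_j$ is ample;
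\item[(b)] $A_j|_D-\theta^jA|_D$ is nef;
\item[(c)] a multiple of $A_j$ moves without fixed components;
\item[(d)] $P_j\preceq\Lambda+(\theta^j+j\epsilon/N)A$.
\end{itemize}

Suppose that $M_j$ and $A_j$ are given, with $j<N$. The divisor $B+(c-1)P_j$ is clearly nonnegative on curves not contained in $D$. On $D$ it equals
\[ \bigl(B+(c-1)\epsilon A\bigr)|_D+(c-1)\Lambda|_D+(c-1)(A_j|_D-\epsilon A|_D), \]
which is nef because $\theta^j>\epsilon$. So $B+cP_j$ is ample.

Choose $\Theta\sim_\Q B+cP_j$ and $\Gamma\sim_\Q sP_j$, with $s\gg0$, such that $(M_j,\Theta+\Gamma)$ is klt and $K_{M_j}+\Theta+\Gamma$ is ample. Since $\Theta$ is big, the program for
\[ K_{M_j}+\Theta\sim_\Q\Lambda_j+cP_j \]
with scaling of $\Gamma$ terminates \cite[Corollary 1.4.2]{BCHM}. Each ray in this program is positive on the transform of $P_j$, hence negative on the transform of $\Lambda_j$. By Lemma \ref{lem.ray}, every birational step is interior.

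If the program ends with a fibration, we stop. Otherwise it ends with a model $M_{j+1}$ on which $F=\Lambda_{j+1}+\theta A_j'$ is nef, where $A_j'$ is the transform of $A_j$. By the negativity lemma,
\[ F\preceq(1-\theta)\Lambda_j+\theta P_j,\qquad\Lambda_j\preceq\Lambda. \]
Since $A$ is big, there is an ample $\Q$-divisor $H$ on $M_{j+1}$ with $H\preceq(\epsilon/N)A$. Then $A_{j+1}=\theta A_j'+H$ satisfies (a)--(d).

If the construction reaches $j=N$, then
\begin{equation}\label{eq.bound}
P_N\preceq\Lambda+2\epsilon A\preceq\Lambda+A.
\end{equation}
When $\Lambda$ is not pseudoeffective, this is impossible for small $\epsilon$. The construction then stops at a fibration, which proves (1).

When $\Lambda$ is pseudoeffective, so are its transforms, and no fibration occurs. Put $M'=M_N$ and $P=P_N$, and let $A'$ be the transform of $A$ on $M'$. Pushing forward \eqref{eq.bound} shows that $2\epsilon A'-A_N$ is pseudoeffective. On a common resolution the pull-backs of $P$, $A$ and $\Lambda+A$ are nef. Therefore \eqref{eq.bound} gives
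\begin{equation}\label{eq.mass}
P^{n-1}\cdot A_N\le2\epsilon\,P^{n-1}\cdot A'\le2\epsilon\,(\Lambda+A)^{n-1}\cdot A.
\end{equation}

Choose $m$ such that $mP$ and $mA_N$ are Cartier, and divisors $S,S'\in|mA_N|$ without common components. Since $S$ is Cohen--Macaulay, the equation of $S'$ is not a zero divisor on $S$. Hence $h^0(S,kP-lS)\le h^0(S,kP)$ for $l\ge0$ and $m\mid k$. The restriction sequences to $S$ now give
\[ h^1(M',kP-(l+1)S)\le h^1(M',kP-lS)+h^0(S,kP). \]
We have $h^1(M',kP)=0$ for large $k$, and $k\Lambda'\sim kP-(k/m)S$. Thus
\[ h^1(M',k\Lambda')\le\frac km\,h^0(S,kP)=\frac{P^{n-1}\cdot A_N}{(n-1)!}\,k^n+O(k^{n-1}). \]
The divisor $A$ does not depend on $\epsilon$, so (2) follows from \eqref{eq.mass} by taking $\epsilon$ small.
\end{proof}

\section{The volume formula}

Let $\sX\to\Delta$ be a semistable degeneration. For integers $a_i$ put $L=K_\sX+\sum a_iE_i$. This line bundle restricts to the canonical bundle of every smooth fibre, and
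\begin{equation}\label{eq.restr}
L|_{E_i}=K_{E_i}+B_i,\qquad B_i=\sum_{j\ne i}(1+a_j-a_i)D_{ij}.
\end{equation}

\begin{theorem}\label{thm.volume}
Assume that $L$ is nef on $\Sing X_0$ and that each component $E_i$ satisfies one of the following conditions:
\begin{enumerate}
\item $E_i$ is Moishezon and $L|_{E_i}$ is nef;
\item $E_i$ is projective, $L|_{E_i}$ is pseudoeffective, and $a_j\ge a_i$ whenever $E_j$ meets $E_i$.
\end{enumerate}
Then $v(\sX)=\sum_i\vol(L|_{E_i})$.
\end{theorem}

\begin{proof}
The inequality $\le$ follows from Lemma \ref{lem.count}.

For the converse fix $\delta>0$. On a component of the first kind we have $h^1(E_i,kL)=O(k^{n-1})$. Indeed, this holds for nef line bundles on projective manifolds \cite[Theorem 1.4.40]{Laz}, and pulling back to a projective modification does not change the cohomology.

On each remaining component the pair $(E_i,B_i)$ is admissible, and the support of $B_i$ is the whole of $D_i$. Apply Proposition \ref{prop.mmp}(2) to it. The steps are disjoint from the other components, so by Proposition \ref{prop.extend} they extend one after another to the total space.

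We obtain a family $\sX'$ over a smaller disc, with components $E_i'$, such that $r_k(\sX')=r_k(\sX)$ for sufficiently divisible $k$. Near the modified loci $E_i'$ is defined by $t=0$. Hence $L'=K_{\sX'}+\sum a_iE_i'$ is $\Q$-Cartier, and it restricts to $K_{E_i'}+B_i$ on $E_i'$. For every $i$ and all sufficiently large and divisible $k$,
\[ \vol(L'|_{E_i'})=\vol(L|_{E_i}),\qquad h^1(E_i',kL')\le\delta\,k^n/n!. \]
Lemma \ref{lem.count}, applied to a Cartier multiple of $L'$, gives
\[ v(\sX)\ge\sum_i\bigl(\vol(L|_{E_i})-\delta\bigr). \]
The smaller disc depends on $\delta$, but $v(\sX)$ does not. We may therefore let $\delta$ tend to $0$.
\end{proof}

\section{Example: an obstruction of order three}\label{sec.third}

A non-projective manifold of general type can be made projective by blowing up. Performing these blow-ups in a family creates double loci on which $K_\sX$ is not nef, so Theorem \ref{thm.main} does not apply. One may try instead to transfer the deformation directly to a minimal model. This section, which is not used later, shows that the transfer is a local matter only to first order. For the related infinitesimal extension of pluricanonical forms, see \cite{CP}.

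Let $q\colon W\to Y$ be a proper modification of complex manifolds, and let $p\colon W\to X$ be a holomorphic map to a manifold of the same dimension. Let $U\subset Y$ be a dense open set over which $q$ is an isomorphism and $pq^{-1}$ is an open embedding. Denote the Jacobian divisors by $J_p$ and $J_q$. The inequality $J_p\le J_q$ means $p^*K_X\ge q^*K_Y$; it holds when $Y$ is the smooth locus of a minimal model of $X$.

\begin{proposition}\label{prop.first}
If $J_p\le J_q$, the restriction to $U$ of every class in $H^1(X,T_X)$ extends to a class in $H^1(Y,T_Y)$.
\end{proposition}

\begin{proof}
Represent the class by a $\overline\de$-closed $(n-1,1)$-form with values in $K_X^{-1}$ and pull it back to $W$. The identification $p^*K_X^{-1}\to q^*K_Y^{-1}$ over $U$ extends holomorphically to $W$, because $J_p\le J_q$. Apply it and push forward by $q$. The result is a $\overline\de$-closed $(n-1,1)$-current with values in $K_Y^{-1}$, which represents the required class.
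\end{proof}

\begin{example}
The conclusion fails for deformations over $\C[t]/(t^4)$. Let $x,y,z$ be coordinates on $(\C^*)^3$ and put $u=y/x$, $w=xz$. Let $X$ be the toric threefold with the three coordinate charts
\[ V_0:(xz,yz,1/z),\qquad V_1:(z,x/z,y/z),\qquad V_2:(x,z/x,u),\ u\ne0. \]
It is an open subset of the blow-up of $\Oh_{\PP^1}(-1)^{\oplus2}$ at a point.

Let $Y=\C^*\times\C^2$, with coordinates $(u,x,w)$, and let $U=\{(x,w)\ne(0,0)\}$. Then $U$ is the union of $U_w=\{w\ne0\}\subset V_0$ and $U_x=\{x\ne0\}\subset V_2$. Let $W\to Y$ be the double blow-up with charts
\[ (u,w,x/w),\qquad(u,z,s),\ s=x/z,\qquad(u,x,w/x^2). \]
These charts map to $V_0,V_1,V_2$ respectively. In them $J_p$ has equations $w,s,1$ and $J_q$ has equations $w,z^2s,x^2$. So $J_p\le J_q$.

In the coordinates $(u,x,w)$ put
\[ e=x\de_x+2w\de_w,\qquad\alpha=x^{-1}\de_u,\qquad\beta=uxw^{-1}e. \]
The field $\alpha$ is $\de_y$ in the coordinates $(x,y,z)$, so it is regular on $V_0\cap V_1$. The field $\beta$ is $u\de_z$ in the coordinates of $V_1$, so it is regular on $V_1\cap V_2$. Since $V_0\cap V_2$ is the triple intersection, the automorphisms
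\[ g_{01}=\exp(t\alpha),\qquad g_{12}=\exp(t\beta),\qquad g_{02}=g_{01}g_{12} \]
define a deformation of $X$. From $[\alpha,e]=\alpha$ we get
\[ [\alpha,\beta]=w^{-1}(e+u\de_u),\qquad[\alpha,[\alpha,\beta]]=2\gamma,\quad\gamma=x^{-1}w^{-1}\de_u. \]
Hence, modulo $t^4$,
\[ g_{02}=\exp(t\beta+t^2[\alpha,\beta])\,\exp(t^3\gamma)\,\exp(t\alpha). \]
The first factor is regular on $U_w$ and the last on $U_x$. So the induced deformation of $U$ is given by the cocycle $\exp(t^3\gamma)$.

Infinitesimal automorphisms of the trivial deformation of $U$ lift to every order. Thus our deformation is trivial only if $\gamma$ is a coboundary for the cover $\{U_w,U_x\}$. Laurent expansion in $x,w$ shows that it is not. Every infinitesimal deformation of the Stein manifold $Y$ is trivial, so this one does not extend to $Y$.
\end{example}

The threefold $X$ is not compact, and the example is not a counterexample to Koll\'ar's conjecture.

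\section{Examples and applications}

Call a component $E_i$ of a simple normal crossing variety with projective components \emph{removable} if $D_i\ne\emptyset$ and $K_{E_i}+D_i$ is not pseudoeffective. Delete removable components one at a time, recomputing the double divisors after each deletion, until none is left. We call the result a \emph{core}. We write $I$ for its set of components and $D_i^I=\sum_{j\in I\setminus\{i\}}D_{ij}$.

\begin{theorem}\label{thm.main2}
Let $\sX\to\Delta$ be a semistable degeneration whose central components are projective, and assume that $K_\sX$ is nef on $\Sing X_0$. For every core $I$ and every $t\ne0$,
\[ \vol(K_{X_t})\ge\sum_{i\in I}\vol(K_{E_i}+D_i^I), \]
with equality for $t$ outside a countable set. In particular, the very general fibre is of general type if and only if some pair $(E_i,D_i^I)$ is of log general type.
\end{theorem}

\begin{proof}
By \eqref{eq.generic} it suffices to prove that $v(\sX)$ equals the sum. We argue by induction on the number of deleted components.

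Suppose that there is none. If every $K_{E_i}+D_i$ is pseudoeffective, apply Theorem \ref{thm.volume} with all $a_i=0$. Otherwise $X_0$ is smooth and $K_{X_0}$ is not pseudoeffective, and both sides vanish by Lemma \ref{lem.count}.

Now let $M$ be the first deleted component and $D$ its double divisor. The pair $(M,D)$ is admissible. By Proposition \ref{prop.mmp}(1) and Lemma \ref{lem.ray}, interior steps transform $M$ into a $\PP^1$-bundle $M'$ with section $D$. In particular $D$ is irreducible. So $M$ meets exactly one other component $E$, and $D$ is disjoint from the rest of the double locus.

Extend these steps by Proposition \ref{prop.extend}, obtaining $\sX'$. Near $D$ nothing has changed, and $M'\setminus D$ is a smooth Cartier divisor. Hence $\sX'$ is smooth after shrinking $\Delta$. The normal bundle of $M'$ is $\Oh(-D)$, which has degree $-1$ on the fibres. By the criterion of Nakano and Fujiki \cite{FN}, $\sX'$ is the blow-up of a manifold $\sX''$ along a submanifold isomorphic to $D$, with exceptional divisor $M'$.

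The function $t$ descends to $\sX''$ and vanishes to order one along the centre. Its differential vanishes nowhere on the centre, since $E$ contains no fibre of $M'$. Thus $E$ maps isomorphically onto its image. It follows that $\sX''$ is a semistable degeneration whose central fibre is $X_0$ with $M$ deleted.

This degeneration agrees with $\sX$ near its double locus, so it satisfies the hypotheses. Moreover $r_k(\sX'')=r_k(\sX)$ for sufficiently divisible $k$, and hence $v(\sX'')=v(\sX)$. The induction hypothesis concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The canonical class of a deleted component is not pseudoeffective, so its volume is zero. For $i\in I$ we have $\vol(K_{E_i}+D_i^I)\ge\vol(K_{E_i})$.
\end{proof}

\begin{corollary}\label{cor.norat}
Let $\sX\to\Delta$ be a semistable degeneration whose central components are projective, one of them of general type. If $\Sing X_0$ contains no rational curve, then every smooth fibre is of general type.
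\end{corollary}

\begin{proof}
Let $D$ be a component of some $D_{ij}$, and let $T\subset D$ be the divisor of triple points. Then $K_\sX|_D=K_D+T$. If this is not nef, neither is $K_D+(1-\epsilon)T$ for small $\epsilon>0$, and the cone theorem gives a rational curve in $D$. So Theorem \ref{thm.main} applies.
\end{proof}

The next corollary uses boundary coefficients larger than one. It makes no assumption on the degree of $K_\sX$ along the double locus.

\begin{corollary}\label{cor.star}
Let $\sX\to\Delta$ be a semistable degeneration with $X_0=Y+M_1+\cdots+M_r$. Assume that $Y$ is a nonempty union of Moishezon components with nef dualizing sheaf $\omega_Y$, and that the $M_l$ are pairwise disjoint projective components. Then
\[ v(\sX)=(\omega_Y)^n+\sum_l\vol\bigl(K_{M_l}+2\,Y|_{M_l}\bigr). \]
In particular, if $Y$ is a manifold with nef and big canonical bundle, then every smooth fibre is of general type.
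\end{corollary}

\begin{proof}
Take $L=K_\sX+Y$. Then $L|_Y=\omega_Y$ is nef, and $\Sing X_0\subset Y$. By \eqref{eq.restr}, $L|_{M_l}=K_{M_l}+2\,Y|_{M_l}$, and $Y|_{M_l}\ne0$ because $X_0$ is connected.

The boundary $2\,Y|_{M_l}$ is not reduced, so Lemma \ref{lem.ray}(2) excludes the fibration of Proposition \ref{prop.mmp}(1). Hence $L|_{M_l}$ is pseudoeffective, and Theorem \ref{thm.volume} applies.
\end{proof}

\begin{example}
Hashimoto and Sano \cite{HS} glue two projective threefolds along anticanonical K3 surfaces and smooth the union to a non-K\"ahler Calabi--Yau threefold. These degenerations satisfy the hypotheses of Theorem \ref{thm.main2}, with all volumes equal to zero. So the hypotheses alone do not make the family K\"ahler.
\end{example}

\begin{remark}
We do not know whether the nefness assumption can be removed from Theorem \ref{thm.main}. Without it an extremal contraction of one component can involve curves of the double locus, and these need not span an extremal ray of the neighbouring component.
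\end{remark}

\end{document}
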